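\documentclass{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{frontmatter}

\title{An Erd\H{o}s--Ginzburg--Ziv Theorem over $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite set $X\subset\Z^d$, let $s'_t(X)$ be the least length from which every zero-sum sequence over $X$ has a zero-sum subsequence of length $t$. Berger computed this constant for the intervals $[-k,k]$. We determine it in every dimension, for the lattice points in all large dilates $kK$ of a convex body $K$ with the origin in its interior. When it is finite, it equals $t$ plus the largest conductor in an explicit family of numerical semigroups with two generators. This conductor is asymptotic to $c^2k^{2d}$, where $c/d!$ is the largest volume of a simplex in $K$ with the origin on its boundary. For the square $[-k,k]^2$ the value is $t+4k(k-1)(4k^2-6k+3)$ for every $k\ge3$, and we find all the extremal sequences.
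\end{abstract}

\end{frontmatter}

\section{Introduction}

The theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} finds, among any $2n-1$ residues modulo $n$, exactly $n$ that add up to zero. Much of the later work on this theorem concerns higher rank, where exact answers are scarce; see \cite{Reiher,Zakharov,HZ}. The theorem also has a counterpart over the integers, due to Augspurger, Minter, Shoukry, Sissokho and Voss \cite{AMSSV} and to Berger \cite{Berger}. In this paper we show that the counterpart has an exact answer in every rank.

We first fix notation. A \emph{sequence} over a subset $X$ of an abelian group is a finite multiset $\S$ of elements of $X$. It has length $|\S|$ and sum $\sigma(\S)$, and it is \emph{zero-sum} if $\sigma(\S)=0$. We write $\T\mid\S$ when $\T$ is a subsequence of $\S$, we write $\S\cdot\T$ for concatenation, and we write $\S^{[m]}$ for $m$ copies of $\S$. A sequence is \emph{$t$-avoiding} if none of its zero-sum subsequences has length $t$, and \emph{zero-sum free} if the only one is empty. The \emph{Davenport constant} $D(X)$ is the greatest length of a minimal nonempty zero-sum sequence over $X$. For $t\ge1$, the \emph{modified Erd\H{o}s--Ginzburg--Ziv constant} $s'_t(X)$ is the least $\ell$ such that no zero-sum sequence over $X$ of length at least $\ell$ is $t$-avoiding. It is $\infty$ if there is no such $\ell$.

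\begin{theorem}[Augspurger et al.\ \cite{AMSSV}, Berger \cite{Berger}]\label{thm:old}
The constant $s'_t([-k,k])$ is finite exactly when $\lcm(2,\dots,\max(2,2k-1))$ divides $t$, and it then equals $t+k^2-k$.
\end{theorem}

The modified constant has since been studied for finite groups \cite{BW,Hammonds,Sidorenko}. Zero-sum sequences over $\Z^d$ arise in direct-sum decompositions of modules \cite{BG} and in integer programming. Work on them has centered on the Davenport constants of boxes and balls \cite{PT,GP1,GP2,KOW}. We know of no earlier determination of $s'_t$ for such sets when $d\ge2$.

Our answer involves three quantities. A \emph{circuit} over a finite set $X\subset\Z^d$ is a minimal zero-sum sequence whose distinct terms are affinely independent. Let $\Lambda(X)$ be the least common multiple of the lengths of the circuits.

Next, suppose that $X$ contains a basis $e_1,\dots,e_d$ of $\Z^d$ and two points
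\[
x=-\sum_i p_ie_i,\qquad y=-\sum_i q_ie_i,\qquad p_i,q_i\ge0 .
\]
If $a=1+\sum p_i$ and $b=1+\sum q_i$ are coprime and at least $2$, we call $(a,b)$ a \emph{twin pair} of $X$. Put
\[
F(X)=\max\{(a-1)(b-1):(a,b)\text{ is a twin pair of }X\}.
\]
Here $(a-1)(b-1)$ is the conductor of the semigroup generated by $a$ and $b$.

Finally, the \emph{normalized volume} of a simplex in $\R^d$ is $d!$ times its volume. For a convex body $K$, let $c(K)$ be the largest normalized volume of a simplex in $K$ that has the origin on its boundary.

\begin{theorem}\label{thm:main}
Let $K\subset\R^d$ be a compact convex set with the origin in its interior, and let $X_k=kK\cap\Z^d$. For all sufficiently large integers $k$ and all $t\ge1$,
\[
s'_t(X_k)=\begin{cases}t+F(X_k)&\text{if }\Lambda(X_k)\mid t,\\ \infty&\text{otherwise.}\end{cases}
\]
Moreover, $F(X_k)=(c(K)^2+o(1))\,k^{2d}$ as $k\to\infty$.
\end{theorem}

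For $K=[-1,1]$ the best twin pair is $(k+1,k)$, which gives the term $k^2-k$ of Theorem \ref{thm:old}. For the Euclidean unit ball with $d\ge2$, the best simplex is a pyramid of height $1$ over a regular simplex inscribed in the equator. In that case
\[
s'_t(X_k)-t\sim\frac{d^d}{(d-1)^{d-1}}\,k^{2d}.
\]
For squares we obtain a closed formula and an explicit range of $k$.

\begin{theorem}\label{thm:square}
Let $k\ge3$ and $Q_k=[-k,k]^2\cap\Z^2$. Then
\[
s'_t(Q_k)=\begin{cases}t+4k(k-1)(4k^2-6k+3)&\text{if }\Lambda(Q_k)\mid t,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\subsection{Organization of Proof}

The lower bound extends the example of \cite{AMSSV}. To make it large, we construct lattice bases that approximate a prescribed singular matrix.

For the upper bound, we follow \cite{Berger} in looking for a zero-sum subsequence of the short length $n=|\S|-t$, and in using the terms of $\S$ that have very high multiplicity. These terms include the vertices of a simplex around the origin. We choose the other terms by solving a congruence in a finite group attached to this simplex. This device is Gomory's group relaxation \cite{Gomory}, and it is used for iterated sumsets in \cite{GS}. We show that it can fail for large $n$ only if some facet of the simplex is a lattice basis. The group is then cyclic, and the structure theorem for long zero-sum free sequences in cyclic groups \cite{SC,Yuan} produces a twin pair that accounts for the failure.

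Section \ref{sec:square} carries out the argument for squares with explicit constants. Section \ref{sec:extremal} describes the extremal sequences, and Section \ref{sec:comp} contains two elementary calculations.

\section{Proof of Theorem \ref{thm:main}}

We start with the lower bounds.

\begin{lemma}\label{lem:lower}
Let $X\subset\Z^d$ be finite.
\begin{enumerate}
\item[i.] If $\Lambda(X)\nmid t$, then $s'_t(X)=\infty$.
\item[ii.] If $\Lambda(X)\mid t$ and $(a,b)$ is a twin pair of $X$, then there is a $t$-avoiding zero-sum sequence over $X$ of length $t+(a-1)(b-1)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\U$ be a circuit. Barycentric coordinates are unique, so every zero-sum sequence over the terms of $\U$ is a power of $\U$. If $|\U|\nmid t$, then all powers of $\U$ are $t$-avoiding. This gives (i).

For (ii), the sequences $\U=x\cdot\prod e_i^{[p_i]}$ and $\U'=y\cdot\prod e_i^{[q_i]}$ are circuits of lengths $a$ and $b$. In particular $a\mid t$. The sequence $\U^{[t/a-1]}\cdot\U'^{[a-1]}$ has the stated length. Since the $e_i$ are independent, each of its zero-sum subsequences has the form $\U^{[i]}\cdot\U'^{[j]}$ with $i<t/a$ and $j<a$. If $ia+jb=t$, then $a\mid j$. Thus $j=0$ and $i=t/a$, which is excluded.
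\end{proof}

For the rest of this section, write $c=c(K)>0$. Implied constants may depend on $K$.

\begin{lemma}\label{lem:twins}
We have $F(X_k)\ge(c^2-o(1))k^{2d}$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<c$. There is a simplex of normalized volume greater than $c-\varepsilon$, with rational vertices $v_0,\dots,v_d$ in the interior of $K$, such that
\[
\sum_{i=1}^dw_iv_i=0,\qquad w_i>0,\qquad\sum_{i=1}^dw_i=1 .
\]
To find it, shrink an optimal simplex slightly about the origin, and translate it slightly so that the origin is in the relative interior of a facet. Then perturb $v_0,\dots,v_{d-1}$ and $w$ to rational values and solve for $v_d$.

The matrix $A$ with columns $v_1,\dots,v_d$ has rank $d-1$ and kernel $\R w$. Since $A\adj(A)=0$, we have $\adj(A)v_0=\gamma w$ for some real $\gamma$. The $i$th entry of $\adj(A)v_0$ is the determinant of $A$ with $v_i$ replaced by $v_0$. As $\det A=0$, summing these entries shows that $|\gamma|$ is the normalized volume of the simplex.

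Choose a positive integer $q$ with all $qv_i\in\Z^d$. Write $qA=P\Delta Q$ in Smith normal form, with $P,Q\in\mathrm{GL}_d(\Z)$ and $\Delta=\diag(s_1,\dots,s_{d-1},0)$. Let $C$ have entry $1$ in each position $(i,i+1)$, entry $\eta\in\{\pm1\}$ in position $(d,1)$, and zeros elsewhere. Expansion along the last row gives $\det(m\Delta+C)=(-1)^{d-1}\eta$ for every $m$. Put
\[
m=\lfloor k/q\rfloor,\qquad E=P(m\Delta+C)Q,
\]
and choose $\eta$ so that $\det E=-\operatorname{sign}\gamma$. The columns $e_i=kv_i+O(1)$ of $E$ form a basis of $\Z^d$. For large $k$ they lie in $X_k$, as do $x=mqv_0$ and $y=(m-1)qv_0$. Moreover,
\[
-E^{-1}x=-\det(E)\adj(E)\,x=(|\gamma|w+o(1))k^d .
\]
So the integer vector $-E^{-1}(qv_0)$ has positive entries. Let $R$ be their sum. The numbers $a=1+mR$ and $b=1+(m-1)R$ are coprime, because $a-b=R$ and $a\equiv1\pmod R$. They therefore form a twin pair, and both equal $(|\gamma|+o(1))k^d$. Now let $\varepsilon\to0$.
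\end{proof}

The upper bound uses the following known results.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item[i.] Every sequence in an abelian group of order $V$ has a zero-sum free subsequence with the same sum, and this subsequence has at most $V-1$ terms.
\item[ii.] \textup{(Plagne and Tringali \cite{PT})} $D([-k,k]^d\cap\Z^d)\le(2(d-1+1/d)k+1)^d$.
\item[iii.] \textup{(Savchev and Chen \cite{SC}, Yuan \cite{Yuan})} A zero-sum free sequence in $\Z/V\Z$ of length $\ell>V/2$ has terms $m_1g,\dots,m_\ell g$, where $g$ is a generator and the $m_j$ are positive integers with $\sum m_j\le V-1$.
\item[iv.] \textup{(Nair \cite{Nair})} $\lcm(1,\dots,m)\ge2^m$ for $m\ge9$.
\end{enumerate}
\end{fact}

Part (i) follows by deleting zero-sum subsequences and then comparing partial sums.

Let $M(X)\le D(X)$ be the greatest length of a circuit over $X$. The next two lemmas apply to any finite $X\subset\Z^d$, under the hypothesis
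\begin{equation}\label{eq:hyp}
\begin{gathered}
\Lambda(X)\mid t,\qquad n\ge1,\qquad t\ge n\,|X|\,M(X),\\
\S\text{ is a $t$-avoiding zero-sum sequence over $X$ of length }t+n.
\end{gathered}
\end{equation}
By passing to complements, we see that $\S$ is also $n$-avoiding.

\begin{lemma}\label{lem:heavy}
There is a circuit $\U$ with $\U^{[n]}\mid\S$, and it satisfies $n<(|\U|-1)D(X)$.
\end{lemma}

\begin{proof}
Consider the polytope of vectors $\alpha\in\R_{\ge0}^X$ with $\sum\alpha_x=1$ and $\sum\alpha_xx=0$. Its vertices have affinely independent supports, so they are proportional to multiplicity vectors of circuits. By Carath\'eodory's theorem, the multiplicity vector of $\S$ is a nonnegative combination of those of at most $|X|$ circuits. One coefficient is at least $|\S|/(|X|M(X))\ge n$. Let $\U$ be the corresponding circuit.

The inequality is proved as in \cite{AMSSV}. Remove $\U^{[n]}$ from $\S$ and split the rest into minimal zero-sum sequences. Since $|\U|$ divides $t$, their lengths add up to $n$ modulo $|\U|$. By Fact \ref{fact}(i), at most $|\U|-1$ of them have a total length $\ell\equiv n\pmod{|\U|}$. If $\ell\le n$, adding copies of $\U$ gives a zero-sum subsequence of length $n$. Hence $n<\ell\le(|\U|-1)D(X)$.
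\end{proof}

Suppose now that $\U$ has $d+1$ distinct terms $u_0,\dots,u_d$. They span a simplex with the origin in its interior. Let $V$ be its normalized volume. Let $h_i$ be the affine function with $h_i(u_i)=V$ and $h_i(u_j)=0$ for $j\ne i$, and put
\[
\delta_i=h_i(0),\qquad W_i=\max_{z\in X}h_i(z)\ge V .
\]
By Cramer's rule, $h_i(z)$ is the signed normalized volume of the simplex in which $z$ replaces $u_i$. So $h_i$ is integer-valued on $\Z^d$, and $\delta_i=|\det(u_j:j\ne i)|\ge1$. The sequence $\prod u_i^{[\delta_i]}$ is zero-sum of length $V$, and therefore $|\U|\le V$.

Let $L\subset\Z^{d+1}$ be the lattice generated by the vectors $(u_i,1)$. The group $\Gamma=\Z^{d+1}/L$ has order $V$. We send each $z\in X$ to the class of $(z,1)$ in $\Gamma$. Call a subsequence $\T\mid\S$ \emph{admissible} if it contains none of the $u_i$ and
\[
(\sigma(\T),|\T|)\equiv(0,n)\pmod L .
\]
We write $h_i(\T)$ for the sum of $h_i$ over the terms of $\T$.

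\begin{lemma}\label{lem:group}\leavevmode
\begin{enumerate}
\item[i.] Some admissible $\T$ has zero-sum free image in $\Gamma$.
\item[ii.] For every admissible $\T$ there is an index $i$ with $h_i(\T)\ge\delta_in+V$.
\item[iii.] If $\delta_i=1$, there is an isomorphism $\Gamma\to\Z/V\Z$ that sends the class of $(z,1)$ to $h_i(z)$ for every $z\in\Z^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(0,|\U|)\in L$, and hence $(0,t)\in L$. So the image of $\S$ in $\Gamma$ sums to the class of $(0,n)$. Fact \ref{fact}(i) now gives (i), since each $u_i$ has image zero.

Let $\hat h_i$ be the integral linear form on $\Z^{d+1}$ with $\hat h_i(z,1)=h_i(z)$. For admissible $\T$, write
\[
(0,n)-(\sigma(\T),|\T|)=\sum_j\beta_j(u_j,1),\qquad\beta_j\in\Z .
\]
Suppose that all $\beta_j\ge0$. Then all $\beta_j\le n$, so $\T\cdot\prod u_j^{[\beta_j]}$ is a zero-sum subsequence of $\S$ of length $n$. This is impossible, so some $\beta_i\le-1$. Applying $\hat h_i$ gives $\delta_in-h_i(\T)=V\beta_i\le-V$, which is (ii).

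Finally, $\hat h_i$ maps $L$ into $V\Z$ and maps $(0,1)$ to $\delta_i$. If $\delta_i=1$, it induces a surjection between two groups of order $V$.
\end{proof}

Take $\T$ as in part (i), and number the vertices so that part (ii) holds with $i=0$. We obtain
\begin{equation}\label{eq:key}
\delta_0n+V\le h_0(\T)\le|\T|\,W_0\le(V-1)W_0 .
\end{equation}
For large $n$, these inequalities determine the structure of $\T$.

\begin{proposition}\label{prop:main}
Suppose that for infinitely many $k$ we are given a multiple $t$ of $\Lambda(X_k)$ and a $t$-avoiding zero-sum sequence $\S$ over $X_k$ of length $t+n$, where
\[
(c^2-o(1))k^{2d}\le n=O(k^{2d}).
\]
Then, along an infinite subsequence of these $k$, there are twin pairs $(V,b)$ of $X_k$ with
\[
V,b=(c+o(1))k^d\qquad\text{and}\qquad n\le(V-1)(b-1)-1 .
\]
\end{proposition}

\begin{proof}
For some $\rho>0$, the set $X_k$ contains the lattice points of $[-\rho k,\rho k]$ on the first axis. The circuits $j\cdot(-1)^{[j]}$ on this axis and Fact \ref{fact}(iv) show that $\Lambda(X_k)$ grows at least exponentially. Both $|X_k|$ and $D(X_k)$ are $O(k^d)$, the latter by Fact \ref{fact}(ii). So \eqref{eq:hyp} holds for large $k$.

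\emph{The simplex.} Lemma \ref{lem:heavy} gives a circuit $\U$ whose length is at least a positive constant times $k^d$. A circuit with $j+1$ distinct terms spans a space of dimension $j$, and has length $O(k^j)$ by Cramer's rule. Thus $\U$ has $d+1$ distinct terms, and \eqref{eq:key} applies. The numbers $V,W_0,\dots,W_d$ all have order of magnitude $k^d$.

Pass to a subsequence on which each $u_i/k$ converges to a point $v_i\in K$, and each $\delta_i$ is either constant or tends to infinity. The $v_i$ span a nondegenerate simplex containing the origin. The barycentric coordinates of the origin are the limits of $\delta_i/V$. If $\delta_i$ is constant, the origin therefore lies on the facet opposite $v_i$. Every simplex in $K$ with that facet has normalized volume at most $c$. By continuity of the determinant,
\begin{equation}\label{eq:W}
W_i\le(c+o(1))k^d\qquad\text{whenever $\delta_i$ is constant.}
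\end{equation}

By \eqref{eq:key}, $\delta_0$ is bounded, so \eqref{eq:W} applies to $W_0$. Since $|\T|<V\le W_0$, a second use of \eqref{eq:key} gives $\delta_0(c^2-o(1))\le c^2+o(1)$. It follows that
\[
\delta_0=1,\qquad|\T|,\,V,\,W_0=(c+o(1))k^d,\qquad h_0(\T)=(c^2+o(1))k^{2d}.
\]
In particular $u_1,\dots,u_d$ is a basis of $\Z^d$.

\emph{The subsequence $\T$.} Let $z_1,\dots,z_\ell$ be the terms of $\T$. By Lemma \ref{lem:group}(iii), the numbers $h_0(z_j)$ form a zero-sum free sequence modulo $V$. Since $\ell>V/2$, Fact \ref{fact}(iii) gives
\[
h_0(z_j)\equiv m_jg\pmod V,\qquad\gcd(g,V)=1,\qquad m_j\ge1,\qquad\sum m_j\le V-1 .
\]
At most $V-\ell=o(k^d)$ terms have $m_j\ge2$, and they contribute at most $o(k^{2d})$ to $h_0(\T)$. Among the terms with $m_j=1$, let $y$ maximize $h_0$, and put $b=h_0(y)$. Then $b=(c+o(1))k^d$ and $\gcd(b,V)=1$. For large $k$ we have $W_0<2b$, so $h_0(z_j)\le m_jb$ for every $j$, with strict inequality if $m_j\ge2$. Hence
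\begin{equation}\label{eq:final}
n+V\le h_0(\T)\le b\sum m_j\le(V-1)b .
\end{equation}
This is the required bound on $n$.

\emph{The twin pair.} The identity $Vz=\sum_{i=0}^dh_i(z)u_i$, at $z=0$ and at $z=y$, gives
\[
u_0=-\sum_{i=1}^d\delta_iu_i,\qquad y=-\sum_{i=1}^dq_iu_i,\qquad q_i=\frac{\delta_ib-h_i(y)}{V}.
\]
The $q_i$ are integers, because $u_1,\dots,u_d$ is a basis. If $\delta_i\to\infty$, then $q_i\to\infty$. If $\delta_i$ is constant, then \eqref{eq:W} gives $q_i\ge\delta_i-1-o(1)$. In both cases $q_i\ge0$ for large $k$. Since $h_0(0)=1$ and $h_0(u_i)=0$ for $i\ge1$, we have
\[
V=h_0(u_0)=1+\sum_{i=1}^d\delta_i,\qquad b=h_0(y)=1+\sum_{i=1}^dq_i .
\]
So $(V,b)$ is a twin pair.
\end{proof}

\subsection{Conclusion of Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $F=F(X_k)$ and $D=D(X_k)$. The entries of a twin pair are circuit lengths, so $F\le D^2=O(k^{2d})$. Lemma \ref{lem:lower} settles the case $\Lambda(X_k)\nmid t$, and gives $s'_t(X_k)\ge t+F$ otherwise.

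Suppose that for infinitely many $k$ there is a multiple $t$ of $\Lambda(X_k)$ with $s'_t(X_k)>t+F$. Take a $t$-avoiding zero-sum sequence of length at least $t+F$. Delete minimal zero-sum subsequences until its length is $t+n$ with $F\le n<F+D$. By Lemma \ref{lem:twins}, Proposition \ref{prop:main} applies. It gives $n\le F-1$ for infinitely many of these $k$, a contradiction.

Finally, along any infinite set of $k$, apply Proposition \ref{prop:main} to the sequences of Lemma \ref{lem:lower}(ii) with $n=F-1$. This gives $F\le(c^2+o(1))k^{2d}$ on a subsequence. Hence $\limsup F/k^{2d}\le c^2$, and Lemma \ref{lem:twins} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:square}}\label{sec:square}

Fix $k\ge3$, and consider the four points
\[
e_1=(k,k-1),\quad e_2=(1-k,2-k),\quad x=(k,-k),\quad y=(k-1,-k).
\]
We have $\det(e_1,e_2)=1$ and
\begin{equation}\label{eq:xy}
\begin{aligned}
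x&=-k(2k-3)\,e_1-k(2k-1)\,e_2,\\
y&=-2(k-1)^2e_1-(2k^2-2k+1)\,e_2 .
\end{aligned}
\end{equation}
The associated lengths are $a=(2k-1)^2$ and $b=a-(2k-3)$, which are coprime. So $(a,b)$ is a twin pair of $Q_k$. Put
\[
N=(a-1)(b-1)=4k(k-1)(4k^2-6k+3)=16k^4-40k^3+36k^2-12k .
\]
The affine function that vanishes at $e_1,e_2$ and equals $1$ at the origin is
\[
h(z_1,z_2)=1+(2k-3)z_1-(2k-1)z_2 .
\]
Its largest value on $Q_k$ is $a$, taken only at $x$. Its next largest value is $b$, taken only at $y$.

\begin{proposition}\label{prop:square}
Let $\Lambda(Q_k)\mid t$, and let $\S$ be a $t$-avoiding zero-sum sequence over $Q_k$ of length $t+n$, where $N-1\le n\le16k^4$. Then \eqref{eq:hyp} holds and $n=N-1$. After a symmetry of the square, the circuit $\U$ of Lemma \ref{lem:heavy} has as its distinct terms $e_1$, $e_2$ and one of $x,y$, and $\S$ contains $V-1$ copies of the other.
\end{proposition}

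\begin{proof}
A triangle in the square has normalized area at most $4k^2$. A circuit with at most two distinct terms lies on a line through the origin and has length at most $2k-1$. Thus $M(Q_k)\le4k^2$, and Lemma \ref{lem:numbers}(ii) gives \eqref{eq:hyp}. By Lemma \ref{lem:numbers}(i), $n\ge6k^4$.

If $\U$ had at most two distinct terms, Lemma \ref{lem:heavy} and Fact \ref{fact}(ii) would give $n<(2k-2)(3k+1)^2<18k^3\le6k^4$. So $\U$ has three distinct terms. From \eqref{eq:key} and $V\le W_0$ we get
\[
\delta_0n\le W_0(W_0-2),\qquad\text{where}\quad W_0=\delta_0+k\|u_1-u_2\|_1\le4k^2 .
\]
We rule out three cases.
\begin{enumerate}
\item If $\delta_0\ge3$, then $n<16k^4/3<6k^4$.
\item If $\delta_0=2$, then $W_0\le4k^2-2k+2$ by Lemma \ref{lem:edges}. Hence
\[
n\le(2k^2-k+1)(4k^2-2k)=N-2k(4k^3-16k^2+15k-5)<N-1 .
\]
The last cubic equals $4$ at $k=3$ and is visibly positive for $k\ge4$.
\item If $\delta_0=1$ and $\|u_1-u_2\|_1\le4k-5$, then
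\[
n\le(4k^2-5k)^2-1=N-1-k(11k-12)<N-1 .
\]
\end{enumerate}
By Lemma \ref{lem:edges} we may now assume that $\{u_1,u_2\}=\{e_1,e_2\}$. Then $h_0=h$ and $V=h(u_0)$.

If $u_0=x$, then every term of $\T$ has $h\le b$, and \eqref{eq:key} gives $n\le(a-1)b-a=N-1$. Otherwise $V\le b$, and \eqref{eq:key} gives $n\le(V-1)a-V\le N-1$. So $n=N-1$, and equality holds throughout. This means that either $u_0=x$ and $\T=y^{[a-1]}$, or $u_0=y$ and $\T=x^{[b-1]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
By Lemma \ref{lem:lower}, it remains to show that $s'_t(Q_k)\le t+N$ when $\Lambda(Q_k)\mid t$. If this fails, deleting minimal zero-sum subsequences from a counterexample produces a $t$-avoiding zero-sum sequence of length $t+n$ with $N\le n<N+(3k+1)^2$. Then $n\le16k^4$ by Lemma \ref{lem:numbers}(i), which contradicts Proposition \ref{prop:square}.
\end{proof}

\section{Extremal Cases and Further Work}\label{sec:extremal}

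The \emph{height} attached to a basis of $\Z^d$ is the affine function that vanishes on the basis and equals $1$ at the origin. The heights of the terms of a zero-sum sequence add up to its length. For coprime $a,b\ge2$, the number $ab-a-b$ is not a nonnegative integer combination of $a$ and $b$. So a zero-sum sequence of length $t+ab-a-b$ is $t$-avoiding whenever all its heights lie in $\{0,a,b\}$. We show that the longest $t$-avoiding sequences arise in this way.

\begin{lemma}\label{lem:rigid}
In the setting of Lemma \ref{lem:group}, suppose that $\delta_0=1$ and that $\S$ has $V-1$ terms on which $h_0$ takes a value $B\ge2$ coprime to $V$. Suppose also that
\[
n=VB-V-B,\qquad W_0<2\min(V,B),\qquad VW_i\le\delta_in\quad(1\le i\le d).
\]
Then $h_0\in\{0,V,B\}$ on every term of $\S$.
\end{lemma}

\begin{proof}
Let $z$ be a term with some other value of $h_0$. Choose $0\le r\le V-1$ with $h_0(z)+rB\equiv n\pmod V$. Let $\T'$ consist of $z$ and $r$ of the given terms. It is admissible by Lemma \ref{lem:group}(iii). For $i\ge1$ we have $h_i(\T')\le VW_i\le\delta_in$. So Lemma \ref{lem:group}(ii) gives
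\[
h_0(z)+rB\ge n+V=(V-1)B .
\]
The two sides are congruent modulo $V$. Hence $h_0(z)=(V-1-r)B+sV$ for an integer $s\ge0$. As $h_0(z)<2\min(V,B)$, this value is $0$, $V$ or $B$, a contradiction.
\end{proof}

\begin{theorem}\leavevmode
\begin{enumerate}
\item[i.] Let $k\ge3$ and $\Lambda(Q_k)\mid t$. A zero-sum sequence over $Q_k$ of length $s'_t(Q_k)-1$ is $t$-avoiding if and only if, after a symmetry of the square, its terms lie in
\[
\{(k,k-1),\ (1-k,2-k),\ (k,-k),\ (k-1,-k)\}.
\]
\item[ii.] Suppose that every simplex attaining $c(K)$ has the origin in the relative interior of a facet, as is the case for the Euclidean ball. Let $k$ be large and $\Lambda(X_k)\mid t$. A zero-sum sequence over $X_k$ of length $s'_t(X_k)-1$ is $t$-avoiding if and only if its heights lie in $\{0,a,b\}$, for some twin pair $(a,b)$ attaining $F(X_k)$ and some basis that realizes this pair.
\end{enumerate}
\end{theorem}

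\begin{proof}
We have already seen that the conditions are sufficient.

For (i), use Proposition \ref{prop:square} and apply Lemma \ref{lem:rigid} with $\{V,B\}=\{a,b\}$. Here $W_0=a<2b$. Also $\delta_1,\delta_2\ge8$ by \eqref{eq:xy}, so $VW_i\le16k^4\le\delta_in$ for $i=1,2$. The only points of $Q_k$ of height $a$ or $b$ are $x$ and $y$. The only ones of height $0$ are $e_1$ and $e_2$, since consecutive lattice points on that line differ by $(2k-1,2k-3)$.

For (ii), suppose that there are counterexamples for infinitely many $k$, and run the proof of Proposition \ref{prop:main} with $n=F(X_k)-1$. The twin pair $(V,b)$ must attain $F(X_k)$, and equality holds throughout \eqref{eq:final}. So $\T$ consists of $V-1$ terms of height $b$. The limiting simplex attains $c(K)$, and the hypothesis on $K$ gives $\delta_i\to\infty$ for all $i\ge1$. Lemma \ref{lem:rigid} then applies for large $k$, with $B=b$, and we reach a contradiction.
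\end{proof}

Our results have clear limits. They give no new information on the classical constants of $(\Z/n\Z)^d$. The proof of Theorem \ref{thm:main} does not provide an explicit lower bound on $k$, and for cubes of dimension $d\ge3$ we have not evaluated $F$ in closed form. Let $H_m$ be the largest determinant of an $m\times m$ matrix with entries $\pm1$. The largest simplex in $[-1,1]^d$ has normalized volume $H_{d+1}$. Taking a pyramid over a central coordinate section, we get $H_d\le c([-1,1]^d)\le H_{d+1}$.

\begin{problem}
Determine $c([-1,1]^d)$, and decide for which $d$ the function $F([-k,k]^d\cap\Z^d)$ is eventually a polynomial in $k$.
\end{problem}

\begin{problem}
For fixed $k$, and large $t$ for which the constant is finite, determine $s'_t([-k,k]^d\cap\Z^d)-t$ as $d\to\infty$.
\end{problem}

\section{Computations}\label{sec:comp}

\begin{lemma}\label{lem:numbers}
Let $k\ge3$, and let $N$ be as in Section \ref{sec:square}.
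\begin{enumerate}
\item[i.] $N-1\ge6k^4$ and $N+(3k+1)^2\le16k^4$.
\item[ii.] $\Lambda(Q_k)\ge16k^4\cdot(2k+1)^2\cdot4k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantity
\[
\frac{N-1}{k^4}=4\Bigl(1-\frac1k\Bigr)\Bigl(4-\frac6k+\frac3{k^2}\Bigr)-\frac1{k^4}
\]
increases with $k$, and equals $503/81>6$ at $k=3$. Also
\[
16k^4-N-(3k+1)^2=40k^3-45k^2+6k-1>0 .
\]

For (ii), let $0\le q,r\le k$. The sequence $(-r,-q)\cdot(1,0)^{[kq+r]}\cdot(-k,1)^{[q]}$ is a circuit of length $1+(k+1)q+r$. So every positive integer up to $(k+1)^2$ divides $\Lambda(Q_k)$. For $k=3$ the circuit length $a=25$ also divides it, and
\[
\lcm(1,\dots,16,25)=3603600>2286144=64\cdot3^6\cdot7^2 .
\]
For $k\ge4$, Fact \ref{fact}(iv) reduces the claim to $2^{(k+1)^2}\ge64k^6(2k+1)^2$. At $k=4$ this reads $33554432\ge21233664$. Each further step multiplies the left side by at least $2^{11}$ and the right side by at most $(5/4)^8$.
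\end{proof}

\begin{lemma}\label{lem:edges}
Let $k\ge3$, let $u_1,u_2\in Q_k$, and suppose that $\delta=|\det(u_1,u_2)|$ is $1$ or $2$. Then $\|u_1-u_2\|_1\le4k-2$. If $\delta=1$ and $\|u_1-u_2\|_1\ge4k-4$, then a symmetry of the square takes $\{u_1,u_2\}$ to $\{(k,k-1),(1-k,2-k)\}$.
\end{lemma}

\begin{proof}
Write $u_1-u_2=(r,s)$ and $u_1+u_2=(p,q)$. After a symmetry, $r\ge s\ge0$. We have
\[
|p|+r\le2k,\qquad p\equiv r\pmod2,\qquad|ps-qr|=2\delta .
\]
If $r=2k$, then $p=0$ and $k\mid\delta$, which is impossible. So $s\le r\le2k-1$, and the first claim follows.

Now let $\delta=1$ and $r+s\ge4k-4$. The vector $(r,s)$ is primitive, so $s<r$. Hence $r=2k-1$, $s\in\{2k-3,2k-2\}$ and $p=\pm1$. Replacing $(u_1,u_2)$ by $(-u_2,-u_1)$ if necessary, we may take $p=1$. Then $qr=s\pm2$. Since $0<s-2<r$ and $s+2\in\{r,r+1\}$, we must have $s=2k-3$ and $q=1$. This gives $u_1=(k,k-1)$ and $u_2=(1-k,2-k)$.
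\end{proof}

\end{document}
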